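\documentclass{article}

\title{Sets of capacity one: splitting conditions and Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sep}{\mathrm{sep}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question}{Question}

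\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
We treat the analogue, over a global function field, of Robinson's problem on intervals of length $4$. We prove that an adelic product of balls of capacity one, with splitting conditions, contains infinitely many complete sets of conjugates if and only if it is a translate of the preimage of the filled Julia set of a Drinfeld module under an additive polynomial. We also show that the answer does not depend on the centres of the balls, and that it can be negative. The main step is to show that every finite Galois-stable group of points has maximal root discriminant at the split places, up to a bounded factor.
\end{abstract}

\tableofcontents

\section{Introduction}
Fix a finite field $\F_q$ of characteristic $p$, and write $A=\F_q[\theta]$ and $K=\F_q(\theta)$. Consider the elements $x\in\overline{K}$ that are integral over $A$, whose $\theta$-adic conjugates all lie in $\F_q[[\theta]]$, and whose conjugates at infinity all have absolute value at most $r$. There are finitely many of them if $r<q^{1/(q-1)}$, and infinitely many if $r>q^{1/(q-1)}$. At the critical radius $r=q^{1/(q-1)}$ there are still infinitely many, for a very special reason: one can take the roots of the iterates of
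\begin{equation}\label{eq:carlitz}
    \frac{X^q-X}{\theta}.
\end{equation}
This polynomial defines a twist of the module of Carlitz \cite{Car35} for the ring $\F_q[1/\theta]$. It was used by Faber and Petsche \cite{FP20} to construct totally $\theta$-adic functions of small height.

This example sits on the boundary of the \textit{Fekete--Szeg\H{o} theorem with splitting conditions}. Let $F$ be a global function field, and for each place $w$ of $F$ let $\C_w$ be a completed algebraic closure of $F_w$. Choose a finite nonempty set $S$ of places. For $v\in S$, let $E_v$ be a ball around $0$ in a finite Galois extension of $F_v$, or more generally a Galois-stable compact open subgroup of such an extension. For $w\notin S$, let $E_w$ be a closed disc around $0$ in $\C_w$, with radius in $|\C_w^\times|_w$ and equal to $1$ for almost all $w$. We call $\E=\prod_w E_w$ a \textit{split adelic group}. We write $\E(\Fb)$ for the set of $x\in\Fb$ whose conjugates lie in $E_w$ for every $w$, and we use the same notation for the translates $c+\E$.

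The size of these sets is governed by the capacity $\gamma(\E)$, which is the product of the logarithmic capacities of the $E_w$. The set $(c+\E)(\Fb)$ is finite if $\gamma(\E)<1$, and it is infinite if $\gamma(\E)>1$. These statements go back to Fekete \cite{Fek23}, Fekete and Szeg\H{o} \cite{FS55} and Cantor \cite{Can80}. In the present generality they are due to Rumely \cite[Section 6.3]{Rum89}, \cite{Rum13}. Splitting conditions on the projective line over a function field were first treated in the thesis of Park (see the introduction of \cite{Rum13}). None of these results applies when $\gamma(\E)=1$.

The same gap is well known in characteristic $0$, where the role of a ball of $F_v$ is played by a real interval. Robinson \cite{Rob62} proved that an interval of length greater than $4$, that is, of capacity greater than $1$, contains infinitely many complete sets of conjugate algebraic integers. For length exactly $4$, the Chebyshev polynomials give infinitely many when the endpoints are integers. For the other intervals of length $4$ the problem is open (see the example following Th\'eor\`eme 1.6.3 in \cite{Ser19}). One would like to know whether the centre of the interval matters, and whether infinitely many points at capacity one must always come from a dynamical system.

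We answer both questions for split adelic groups over an arbitrary global function field. For a Drinfeld $\F_p[t]$-module $\phi$ over $F$, let $J_w(\phi)\subset\C_w$ denote its filled Julia set at $w$, and let $\phi_\tors\subset\Fb$ denote its torsion submodule.

\begin{theoremA}[Theorem \ref{th:main}]\label{thA}
    Let $\E$ be a split adelic group of capacity $1$. Then $\E(\Fb)$ is infinite if and only if there exist a Drinfeld module $\phi$ over $F$ of generic characteristic and a separable additive polynomial $g\in F[X]$ such that
    $$E_w=g^{-1}(J_w(\phi))\qquad\text{for every place } w.$$
    In this case, $\E(\Fb)=g^{-1}(\phi_\tors)$.
\end{theoremA}

The Drinfeld module is not part of the data, and it has to be constructed from the points of $\E(\Fb)$. Once it is available, it allows us to move the centres of the balls freely.

\begin{theoremA}[Theorem \ref{th:translates}]\label{thB}
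    Let $\E$ be a split adelic group of capacity $1$, and let $c+\E$ be any translate of $\E$. Then $(c+\E)(\Fb)$ is infinite if and only if $\E(\Fb)$ is infinite.
\end{theoremA}

We now describe the proof of Theorem \ref{thA}. The group $\E(\Fb)$ is the union of its finite Galois-stable subgroups. If $V$ is such a subgroup and $v\in S$, we define the \textit{defect} $h_v(V)\geq 0$ by
$$p^{h_v(V)}\prod_{x\in V\setminus\{0\}}|x|_v=\max_{W}\prod_{x\in W\setminus\{0\}}|x|_v,$$
where $W$ ranges over the subgroups of $E_v$ with the same order as $V$. The product on the left is the absolute value of the root discriminant of the polynomial $f_V=\prod_{x\in V}(X-x)$. Fekete's argument, which applies the product formula to the discriminant, gives $h_v(V)=O(\dim_{\F_p}V)$. We need to remove the dependence on $V$ completely.

\begin{theoremA}[Theorem \ref{th:defect}]\label{thC}
    Let $\E$ be a split adelic group of capacity $1$. There is a constant $C$ such that
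    $$h_v(V)\leq C$$
    for all $v\in S$ and all finite Galois-stable subgroups $V\subset\E(\Fb)$.
\end{theoremA}

To prove this, we differentiate the coefficients of $f_V$ and look at the highest one whose derivative is nonzero. Its index does not depend on the place. We can therefore locate it by working at a single place of $S$, and then apply the product formula to its derivative. Theorem \ref{thC} implies that the adelic groups $f_V(\E)$ fall into finitely many classes up to scaling, and a coincidence between two of them produces the Drinfeld module.

The last step is modelled on Tate's construction of endomorphisms from a finiteness statement for isogenies \cite{Tat66}, which Taguchi carried out for Drinfeld modules in \cite{Tag93}. Here the defect plays the role of the differential height. The use of the derivative of an algebraic equation is classical in Diophantine approximation over function fields, see Kolchin \cite{Kol59} and Osgood \cite{Osg73}.

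In Section \ref{sec:examples} we show that both cases of Theorem \ref{thA} occur, already for balls. The finite case can be as extreme as possible.

\begin{theoremA}[Theorem \ref{th:finite}]
    Let $F=\F_2(\theta,\eta)$ with $\eta^4+\eta=\theta^3$, and let $v$ be the place $\theta=\eta=0$. Let $E_v=\theta^{-1}\F_2[[\theta]]$, and let $E_w$ be the unit disc for $w\neq v$. Then
    $$\gamma(\E)=1\qquad\text{and}\qquad \E(\Fb)=\F_2.$$
\end{theoremA}

Our arguments rely on the additive structure of balls in characteristic $p$. They say nothing about real intervals, or about finite unions of balls that are not cosets of a subgroup. They also give no bound on the degrees of $g$ and $\phi_t$, so that Theorem \ref{thA} is a classification but not an algorithm. This leaves the following question.

\begin{question}
    Can the degree of $g$ and the rank of $\phi$ in Theorem \ref{thA} be bounded effectively in terms of $F$ and $\E$?
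\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background and notation}\label{sec:background}
Throughout the paper:
\begin{itemize}
    \item $F$ is a global function field of characteristic $p$, with algebraic closure $\Fb$ and separable closure $F^{\sep}$;
    \item $\theta$ is an element of $F\setminus F^p$, and $x'=dx/d\theta$ for $x\in F$;
    \item $F_w$ is the completion of $F$ at a place $w$, $\OO_w$ is its ring of integers, and $q_w$ is the order of its residue field;
    \item $\C_w$ is the completion of an algebraic closure of $F_w$;
    \item $|\cdot|_w$ is the absolute value on $\C_w$ that takes the value $q_w^{-1}$ on a uniformizer of $F_w$, so that the product formula holds on $F^\times$;
    \item $B_w(r):=\{x\in\C_w:|x|_w\leq r\}$, for $r\in|\C_w^\times|_w=p^{\Q}$;
    \item $\log$ is the logarithm in base $p$, and $\dim$ is the dimension over $\F_p$;
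    \item $\tau$ is the map $x\mapsto x^p$, and $F\{\tau\}$ is the ring of additive polynomials over $F$ under composition.
\end{itemize}

If $f=\sum_i a_i\tau^i$ is an additive polynomial, we write $\partial f=a_0$. Thus $f$ is separable if and only if $\partial f\neq0$. For a finite additive subgroup $V$ of a field of characteristic $p$, the polynomial
$$f_V(X):=\prod_{y\in V}(X-y)=\partial f_V\cdot X\prod_{y\in V\setminus\{0\}}\left(1-\frac{X}{y}\right)$$
is additive (see \cite[Chapter 1]{Gos96}), and $\partial f_V=\prod_{y\in V\setminus\{0\}}y$. If $V\subset W$ are two such subgroups, then comparing roots gives
\begin{equation}\label{eq:factor}
    f_W=f_{f_V(W)}\circ f_V.
\end{equation}

We will use two elementary facts about the way polynomials act on balls. First, let $f\in\C_w[X]$ have degree $N\geq1$, leading coefficient $b$, and all its roots in $B_w(r)$. Then $|f(x)|_w\leq|b|_wr^N$ on $B_w(r)$, and $|f(x)|_w=|b|_w|x|_w^N$ outside $B_w(r)$. Hence
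\begin{equation}\label{eq:disc}
    f^{-1}\big(B_w(|b|_wr^N)\big)=B_w(r),\qquad f(B_w(r))=B_w(|b|_wr^N).
\end{equation}
Second, let $f$ be a separable additive polynomial over a local field $L$. Let $\mathcal{B}\subset L$ be a ball around $0$ whose elements are strictly smaller than all nonzero roots of $f$. Then $f/\partial f$ is an isometry of the compact set $\mathcal{B}$ into itself, hence onto itself. In other words,
\begin{equation}\label{eq:ball}
    f(\mathcal{B})=\partial f\cdot\mathcal{B}.
\end{equation}

\begin{defin}
    A \textit{split adelic group} is a product $\E=\prod_wE_w$ over the places of $F$, together with a finite nonempty set $S$ of places, such that:
    \begin{enumerate}
        \item For $v\in S$, the set $E_v$ is a compact open subgroup of a finite Galois extension $L_v\subset\C_v$ of $F_v$, and it is stable under $\Gal(L_v/F_v)$.
        \item For $w\notin S$, we have $E_w=B_w(r_w)$ with $r_w\in p^\Q$, and $r_w=1$ for almost all $w$.
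    \end{enumerate}
    A \textit{translate} of $\E$ is a set $c+\E=\prod_w(c_w+E_w)$. For $w\notin S$ we require that $c_w\in F_w$, with $c_w\in E_w$ for almost all $w$. For $v\in S$ we require that $c_v\in L_v$, and that $c_v+E_v$ be stable under $\Gal(L_v/F_v)$. We set
    $$(c+\E)(\Fb):=\{x\in\Fb:\sigma(x)\in c_w+E_w\text{ for all $w$ and all $\sigma$}\},$$
    where $\sigma$ ranges over the $F$-embeddings $\Fb\to\C_w$.
\end{defin}

The local capacities are $\gamma(E_w)=r_w$ for $w\notin S$, and
\begin{equation}\label{eq:capacity}
    \log\gamma(E_v)=\int_{E_v}\log|x|_v\,dx\qquad\text{for } v\in S,
\end{equation}
where $dx$ is the Haar probability measure of $E_v$. This is the usual logarithmic capacity, because the equilibrium measure of $E_v$ is unique, and hence translation invariant. For example, $\gamma(\OO_v)=q_v^{-1/(q_v-1)}$. The \textit{capacity} of $\E$ is
$$\gamma(\E):=\prod_w\gamma(E_w).$$

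Since $S$ is nonempty and $L_v/F$ is separable, $\E(\Fb)$ is a Galois-stable subgroup of $F^\sep$. Each of its elements lies in a finite Galois-stable subgroup $V$, namely the span of its conjugates. For such a subgroup we have $f_V\in F\{\tau\}$. At each place $w$, we identify $V$ with the set of roots of $f_V$ in $\C_w$, which is a subgroup of $E_w$.

A \textit{Drinfeld module} over $F$ is for us a morphism of $\F_p$-algebras $\phi:\F_p[t]\to F\{\tau\}$, $a\mapsto\phi_a$, whose \textit{rank} $\deg_\tau\phi_t$ is at least $1$. It has \textit{generic characteristic} if $\partial\phi_t$ is transcendental over $\F_p$. In that case $\phi_t$ is separable, so $\phi_\tors$ is infinite. The \textit{filled Julia set} of $\phi$ at $w$ is the group
$$J_w(\phi):=\{x\in\C_w:(\phi_{t^k}(x))_{k\geq0}\text{ is bounded}\}.$$
These sets are studied in \cite{GT08} and \cite{Ing12}. The following lemma is standard. Its second part is due to Denis \cite{Den92}.

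\begin{lemma}\label{lem:kronecker}
    Let $\phi$ be a Drinfeld module over $F$.
    \begin{enumerate}
        \item We have $\phi_a^{-1}(J_w(\phi))=J_w(\phi)$ for every nonzero $a\in\F_p[t]$.
        \item A point $x\in\Fb$ is torsion if and only if its conjugates lie in $J_w(\phi)$ for every $w$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    The polynomial $\phi_a$ commutes with $\phi_t$, and a sequence is bounded if and only if its image under a nonconstant polynomial is bounded. This gives the first part.

    A torsion point has a finite orbit, so its conjugates lie in every $J_w(\phi)$. Conversely, the sets $J_w(\phi)$ are bounded, and almost all of them are equal to $B_w(1)$. Hence only finitely many elements of $F(x)$ have all their conjugates in these sets. If $x$ is one of them, then so is every $\phi_{t^k}(x)$. Therefore $\phi_{t^k-t^l}(x)=0$ for some $k\neq l$.
\end{proof}

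%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The defect of a finite subgroup}\label{sec:local}
This section is purely local. We let
\begin{itemize}
    \item $L=\F_{p^d}((\pi))$, with ring of integers $\OO$, valuation $\ord$ and derivation $D=d/d\pi$;
    \item $|x|=p^{-\kappa\ord(x)}$, where $\kappa>0$ is a fixed rational number;
    \item $\mu:=\kappa/d$;
    \item $E\subset L$ be a compact open subgroup, with capacity $\gamma$ defined as in \eqref{eq:capacity}.
\end{itemize}
Unless we say otherwise, the constants implied by $O(\cdot)$ depend only on these data.

Let $H\subset L$ be a subgroup that is finite or compact open. For $\rho>0$, let $H_{\leq\rho}$ and $H_{<\rho}$ be the subgroups defined by $|x|\leq\rho$ and $|x|<\rho$. For every $\rho$, lift an $\F_p$-basis of $H_{\leq\rho}/H_{<\rho}$ to $H$, and list all these lifts as $x_0,x_1,\ldots$ with $|x_0|\geq|x_1|\geq\cdots$. We call this list a \textit{reduced basis} of $H$. Every element of $H$ can be written uniquely as $\sum_ic_ix_i$ with $c_i\in\F_p$. If the element is nonzero, then
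\begin{equation}\label{eq:orthogonal}
    \Big|\sum_ic_ix_i\Big|=|x_k|,\qquad k=\min\{i:c_i\neq0\}.
\end{equation}
Set $\alpha_i(H):=\log|x_i|$. These numbers do not depend on the reduced basis, since
\begin{equation}\label{eq:count}
    \#\{i:\alpha_i(H)>\log\rho\}=\dim(H/H_{\leq\rho}).
\end{equation}
Set also
$$\lambda_n(H):=(p-1)\sum_{i=0}^{n-1}p^{n-1-i}\alpha_i(H).$$
If $H_n$ denotes the span of $x_0,\ldots,x_{n-1}$, then \eqref{eq:orthogonal} gives
\begin{equation}\label{eq:lambda}
    \log|\partial f_{H_n}|=\lambda_n(H).
\end{equation}

Fix $m_0$ with $\pi^{m_0}\OO\subset E$, and put $i_0:=\dim(E/\pi^{m_0}\OO)$. Then
\begin{equation}\label{eq:periodic}
    \alpha_{i_0+k}(E)=-\kappa\,(m_0+\lfloor k/d\rfloor)\qquad\text{for all }k\geq0.
\end{equation}

\begin{lemma}\label{lem:asymptotics}
    We have $\gamma\in p^\Q$. Moreover, for $n\geq0$,
    $$\alpha_n(E)=-\mu n+O(1),\qquad \lambda_n(E)=p^n\log\gamma+\mu n+O(1).$$
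\end{lemma}
\begin{proof}
    The first estimate follows from \eqref{eq:periodic}. With respect to the Haar measure of $E$, the coordinates $c_i$ are independent and uniformly distributed. By \eqref{eq:orthogonal}, we get
    $$\log\gamma=(p-1)\sum_{i\geq0}p^{-1-i}\alpha_i(E),$$
    which is rational by \eqref{eq:periodic}. Finally,
    \[
    p^n\log\gamma-\lambda_n(E)=(p-1)\sum_{k\geq0}p^{-1-k}\alpha_{n+k}(E)=-\mu n+O(1).\qedhere
    \]
\end{proof}

\begin{defin}
    Let $V\subset E$ be a subgroup of finite dimension $n$. For $0\leq i\leq n$, put
    $$h_i:=\lambda_i(E)-\lambda_i(V).$$
    The \textit{defect} of $V$ is $h(V):=h_n$. The \textit{level} $\ell(V)$ is the largest $i\leq n$ with $h_i=0$.
\end{defin}

By \eqref{eq:count}, we have $\alpha_i(V)\leq\alpha_i(E)$ for all $i<n$. Moreover, $h_0=0$ and
\begin{equation}\label{eq:recursion}
    h_{i+1}=p\,h_i+(p-1)(\alpha_i(E)-\alpha_i(V)).
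\end{equation}
Thus $h_{i+1}\geq p\,h_i\geq0$, and by \eqref{eq:lambda} our definition of the defect agrees with the one in the introduction. We also see that $\alpha_i(V)=\alpha_i(E)$ for $i<\ell(V)$. If $\ell(V)<n$, then $h_{\ell(V)+1}\geq\kappa$, so $h(V)\geq\kappa\,p^{n-\ell(V)-1}$. In all cases,
\begin{equation}\label{eq:level}
    n-\ell(V)\leq\log(1+h(V))+O(1).
\end{equation}

The next proposition is the key point of the paper.

\begin{prop}\label{prop:derivative}
    Let $V\subset E$ be a subgroup of finite dimension $n$, and write $f_V=\sum_{i=0}^na_i\tau^i$. Let $j$ be the largest index such that $Da_j\neq0$, with $j=-1$ if there is none. Then $j<n$, and the following statements hold.
    \begin{enumerate}
        \item We have $\ell(V)\leq\max(j,i_0)+d$.
        \item If $j\geq0$, then
        $$\log|Da_j|\leq\lambda_n(E)-\lambda_j(E)-(h_n-h_j)+\kappa.$$
    \end{enumerate}
\end{prop}
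\begin{proof}
    We have $j<n$ because $a_n=1$. Applying $D$ to the equation $f_V(y)=0$, we obtain
    $$\frac{Dy}{y}=R(y)\quad\text{for all }y\in V\setminus\{0\},\qquad\text{where }R(X):=-\frac{1}{\partial f_V}\sum_{i=0}^{j}(Da_i)X^{p^i-1}.$$
    Let $x_0,\ldots,x_{n-1}$ be a reduced basis of $V$, and let $V_i$ be the span of $x_0,\ldots,x_{i-1}$. Take $i$ with $\max(j,0)\leq i<n$. The coset $Y_i:=x_i+V_i$ consists of $p^i$ nonzero elements of $V$, and $R$ has degree less than $p^i$. For every $y\in Y_i$, the product of the differences $y-z$ over $z\in Y_i\setminus\{y\}$ equals $\partial f_{V_i}$. We compute the coefficient of $X^{p^i-1}$ in $R$ by Lagrange interpolation on $Y_i$, and we find
    \begin{equation}\label{eq:lagrange}
        \sum_{y\in Y_i}\frac{Dy}{y}=-\frac{\partial f_{V_i}}{\partial f_V}\,Da_i.
    \end{equation}
    On the other hand, every $y\in L^\times$ satisfies
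    \begin{equation}\label{eq:dlog}
        \pi\,\frac{Dy}{y}\in\ord(y)+\pi\OO.
    \end{equation}

    Suppose $j\geq0$ and take $i=j$. The left-hand side of \eqref{eq:lagrange} has absolute value at most $p^\kappa$. By \eqref{eq:lambda}, this gives
    $$\log|Da_j|\leq\lambda_n(V)-\lambda_j(V)+\kappa,$$
    which is the second statement.

    Now take $\max(j,0)<i<n$. The right-hand side of \eqref{eq:lagrange} is zero. Hence, by \eqref{eq:dlog} and \eqref{eq:orthogonal}, we have modulo $p$
    \begin{align*}
        0\equiv\sum_{y\in Y_i}\ord(y)&=\ord(x_i)+(p-1)\sum_{k=0}^{i-1}p^{i-1-k}\ord(x_k)\\
        &\equiv\ord(x_i)-\ord(x_{i-1}).
    \end{align*}
    If the first statement were false, there would be an index $i\equiv i_0\pmod d$ with $\max(j,i_0)<i<\ell(V)$. For this index, \eqref{eq:periodic} gives $\ord(x_i)-\ord(x_{i-1})=1$, a contradiction.
\end{proof}

We finish the section by showing that the defect controls the shape of $f_V(E)$.

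\begin{lemma}\label{lem:image}
    For every $C\geq0$ there exists $M\geq1$ with the following property. If $V\subset E$ is a subgroup of finite dimension $n\geq1$ and $h(V)\leq C$, then
    $$\{x\in L:|x|\leq M^{-1}\gamma^{p^n}\}\subset f_V(E)\subset\{x\in L:|x|\leq M\gamma^{p^n}\}.$$
\end{lemma}
\begin{proof}
    In this proof the implied constants may also depend on $C$. Put $\ell=\ell(V)$. By \eqref{eq:level}, we have $n-\ell=O(1)$.

    Let $\log\rho=\alpha_\ell(E)$. By \eqref{eq:count}, the spaces $V/V_{\leq\rho}$ and $E/E_{\leq\rho}$ have the same dimension, so $E=V+E_{\leq\rho}$. It is therefore enough to bound $f_V$ on $E_{\leq\rho}$. For $|x|\leq\rho$, Equation \eqref{eq:orthogonal} and Lemma \ref{lem:asymptotics} give
    $$\log|f_V(x)|\leq\sum_{y\in V}\log\max(\rho,|y|)=p^{n-\ell}\big(\lambda_\ell(E)+\alpha_\ell(E)\big)=p^n\log\gamma+O(1).$$
    This proves the second inclusion.

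    For the first one, let
    $$\mathcal{B}:=\{x\in\pi^{m_0}\OO:\log|x|<\alpha_{n-1}(V)\}\subset E.$$
    By \eqref{eq:recursion}, we have $0\leq\alpha_{n-1}(E)-\alpha_{n-1}(V)\leq C$. So the logarithm of the radius of $\mathcal{B}$ is $-\mu n+O(1)$. By \eqref{eq:ball}, the group $f_V(E)$ contains the ball $\partial f_V\cdot\mathcal{B}$. Since
    $$\log|\partial f_V|=\lambda_n(E)-h(V)=p^n\log\gamma+\mu n+O(1),$$
    the logarithm of the radius of this ball is $p^n\log\gamma+O(1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A uniform bound for the defect}
Let $\E$ be a split adelic group. For each $v\in S$, we apply Section \ref{sec:local} to $E_v\subset L_v$ with the absolute value $|\cdot|_v$. We write $D_v$, $\mu_v$, $h_v(V)$ and $\ell_v(V)$ for the corresponding objects. For $w\notin S$, we fix a uniformizer $\pi_w$ of $F_w$ and put $D_w=d/d\pi_w$.

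The extensions $L_v/F$ and $F_w/F$ are separable, so $\theta$ is not a $p$-th power in any of these fields. Hence, at every place $w$,
\begin{equation}\label{eq:chain}
    D_w\theta\neq0\qquad\text{and}\qquad D_wx=x'\cdot D_w\theta\quad\text{for all }x\in F.
\end{equation}

\begin{theorem}\label{th:defect}
    Suppose that $\gamma(\E)=1$. There is a constant $C$ such that $h_v(V)\leq C$ for all $v\in S$ and all finite Galois-stable subgroups $V\subset\E(\Fb)$.
\end{theorem}
\begin{proof}
    All implied constants in this proof are independent of $V$. Put
    $$n=\dim V,\qquad h=\sum_{v\in S}h_v(V),\qquad\mu=\sum_{v\in S}\mu_v,$$
    and write $f_V=\sum_{i=0}^na_i\tau^i\in F\{\tau\}$. Let $j$ be the largest index with $a_j'\neq0$, or $j=-1$ if there is none. By \eqref{eq:chain}, this is the index of Proposition \ref{prop:derivative} at every place of $S$. Choose one $v\in S$. The first part of that proposition and \eqref{eq:level} give
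    \begin{equation}\label{eq:first}
        n-j\leq n-\ell_v(V)+O(1)\leq\log(1+h)+O(1).
    \end{equation}
    We will show that
    \begin{equation}\label{eq:second}
        h\leq2\mu\,(n-j)+O(1).
    \end{equation}
    Together, the two inequalities give $h\leq2\mu\log(1+h)+O(1)$, which bounds $h$.

    Note that $\pm a_i$ is an elementary symmetric function of degree $p^n-p^i$ in the elements of $V$. Therefore
    \begin{equation}\label{eq:coefficients}
        |a_i|_w\leq r_w^{\,p^n-p^i}\qquad\text{for all }w\notin S.
    \end{equation}

    \underline{Case $j\geq0$.} For $w\notin S$, we have $|a_j'|_w\leq|a_j|_w/|\pi_wD_w\theta|_w$. Outside a finite set of places that does not depend on $V$, we have $r_w=1$ and $|D_w\theta|_w=1$. At such places $|a_j'|_w\leq1$, because $D_w$ preserves $\OO_w$. Hence
    $$\sum_{w\notin S}\log|a_j'|_w\leq(p^n-p^j)\sum_{w\notin S}\log\gamma(E_w)+O(1).$$
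    For $v\in S$, we use the second part of Proposition \ref{prop:derivative}. As $j<n$, Equation \eqref{eq:recursion} shows that the term $h_n-h_j$ appearing there is at least $h_v(V)/2$. By Lemma \ref{lem:asymptotics}, we obtain
    $$\log|a_j'|_v\leq(p^n-p^j)\log\gamma(E_v)+\mu_v(n-j)-\frac{h_v(V)}{2}+O(1).$$
    We add these inequalities, and use the product formula for $a_j'\in F^\times$. Since $\gamma(\E)=1$, the terms in $p^n-p^j$ cancel, and we are left with
    $$0\leq\mu\,(n-j)-\frac{h}{2}+O(1).$$

    \underline{Case $j=-1$.} Here we apply the product formula to $a_0\neq0$. For $v\in S$,
    $$\log|a_0|_v=\lambda_n(E_v)-h_v(V)=(p^n-1)\log\gamma(E_v)+\mu_vn-h_v(V)+O(1).$$
    Combining this with \eqref{eq:coefficients}, we get $0\leq\mu n-h+O(1)$. So \eqref{eq:second} holds in this case too.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

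\section{Split adelic groups of capacity one}
\subsection{Construction of the Drinfeld module}
We first give a way of recognizing filled Julia sets. All preimages below are taken in $\C_w$.

\begin{lemma}\label{lem:julia}
    Let $\J=\prod_wJ_w$ be a split adelic group. Let $\Phi\in F\{\tau\}$ be separable with $\deg_\tau\Phi\geq1$, and suppose that $\Phi^{-1}(J_w)=J_w$ for all $w$. Then $\phi_t=\Phi$ defines a Drinfeld module $\phi$ of generic characteristic, and $J_w(\phi)=J_w$ for all $w$.
\end{lemma}
\begin{proof}
    We have $\Phi(J_w)=J_w$ and $\ker\Phi\subset J_w$. As $J_w$ is bounded, it is contained in $J_w(\phi)$. We have to show that the orbit of any $x\in\C_w\setminus J_w$ is unbounded.

    If $J_w=B_w(r)$, let $N\geq2$ be the degree of the polynomial $\Phi$, and let $b$ be its leading coefficient. By \eqref{eq:disc}, we have $|b|_wr^N=r$. So $|\Phi(x)|_w/r=(|x|_w/r)^N$ for $|x|_w>r$, and the orbit of $x$ is unbounded.

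    Now let $v\in S$, and let $\mathcal{B}\subset J_v$ be a ball of $L_v$ around $0$ that is small enough for \eqref{eq:ball} to apply. Then $\Phi$ induces an isomorphism
    $$J_v/(\mathcal{B}\oplus\ker\Phi)\simeq J_v/(\partial\Phi\cdot\mathcal{B}).$$
    Thus $\partial\Phi\cdot\mathcal{B}$ has smaller index than $\mathcal{B}$, which means that $|\partial\Phi|_v>1$. In particular, $\phi$ has generic characteristic.

    Take $x\in\C_v$ and $e'\in J_v$. Let $e\in J_v$ be a point of $\Phi^{-1}(e')$ closest to $x$, and put $z=x-e$. For all $y\in\ker\Phi$ we have $|z-y|_v\geq|z|_v$, and hence $|z-y|_v\geq|y|_v$. It follows that
    $$|\Phi(x)-e'|_v=|\partial\Phi|_v\,|z|_v\prod_{y\in\ker\Phi\setminus\{0\}}\frac{|z-y|_v}{|y|_v}\geq|\partial\Phi|_v\dist(x,J_v).$$
    Each application of $\Phi$ therefore multiplies the distance to the compact set $J_v$ by at least $|\partial\Phi|_v>1$. So the orbit of a point outside $J_v$ is unbounded.
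\end{proof}

\begin{theorem}\label{th:main}
    Let $\E$ be a split adelic group with $\gamma(\E)=1$. The following are equivalent.
    \begin{enumerate}
        \item The group $\E(\Fb)$ is infinite.
        \item There exist a Drinfeld module $\phi$ over $F$ of generic characteristic and a separable $g\in F\{\tau\}$ such that $E_w=g^{-1}(J_w(\phi))$ for all $w$.
    \end{enumerate}
    When they hold, $\E(\Fb)=g^{-1}(\phi_\tors)$.
\end{theorem}
\begin{proof}
    Assume the second statement. By Lemma \ref{lem:kronecker}, we have $\E(\Fb)=g^{-1}(\phi_\tors)$, and this group is infinite.

    Assume now that $\E(\Fb)$ is infinite. Then it contains an infinite chain
    $$0\neq V_1\subsetneq V_2\subsetneq\cdots$$
    of finite Galois-stable subgroups. Put $n_k=\dim V_k$.

    By Lemma \ref{lem:asymptotics}, we can write $\gamma(E_w)=q_w^{-m_w}$ with $m_w\in\Q$. The condition $\gamma(\E)=1$ says that the $\Q$-divisor $\sum_wm_w\,w$ has degree $0$. Since the class number of $F$ is finite, there exist an integer $N\geq1$ and $b\in F^\times$ such that
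    $$|b|_w=\gamma(E_w)^N\qquad\text{for all }w.$$
    Write $p^{n_k}=s_kN+e_k$ with $0\leq e_k<N$, and set
    $$g_k:=b^{-s_k}f_{V_k}\in F\{\tau\},\qquad \E_k:=\prod_wg_k(E_w).$$

    For $w\notin S$, Equation \eqref{eq:disc} gives $g_k(E_w)=B_w(r_w^{e_k})$. For $v\in S$, Theorem \ref{th:defect} and Lemma \ref{lem:image} show that the Galois-stable group $g_k(E_v)$ lies between two balls of $L_v$ of positive radius that do not depend on $k$. Only finitely many subgroups lie between two such balls. Thus the $\E_k$ are split adelic groups, and they belong to a finite set. We can therefore choose $k<l$ with $\E_k=\E_l$. Denote this adelic group by $\J=\prod_wJ_w$.

    The roots of $g_k$ and $g_l$ lie in the group $E_w$, so
    $$g_k^{-1}(J_w)=E_w=g_l^{-1}(J_w).$$
    By \eqref{eq:factor}, we have $g_l=\Phi\circ g_k$ for some separable $\Phi\in F\{\tau\}$ with $\deg_\tau\Phi=n_l-n_k\geq1$. Hence $g_k^{-1}(J_w)=g_k^{-1}(\Phi^{-1}(J_w))$. Since $g_k$ is surjective on $\C_w$, we get
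    $$\Phi^{-1}(J_w)=J_w\qquad\text{for all }w.$$
    By Lemma \ref{lem:julia}, the second statement holds with $\phi_t=\Phi$ and $g=g_k$.
\end{proof}

\begin{remark}
    The splitting conditions are what makes the problem nontrivial. If every $E_w$ is a disc and $\gamma(\E)=1$, then with the notation of the proof, $\E(\Fb)$ contains all the solutions of $x^N=\zeta b$ with $\zeta\in\overline{\F}_p$.
\end{remark}

\subsection{Translates}
The translates of a split adelic group $\E$ form a group under addition. We denote by $H(\E)$ its quotient by the subgroup of translates $z+\E$ with $z\in F$. For a filled Julia set, this group is a variant of Taelman's class module \cite{Tae10}, and it is finite for the same reason.

\begin{lemma}\label{lem:class}
    The group $H(\E)$ is finite.
\end{lemma}
\begin{proof}
    Let $\mathbb{A}_F$ be the ring of adeles of $F$. The morphism $c\mapsto c+\E$ defined on $\mathbb{A}_F$ has open kernel, and $\mathbb{A}_F/F$ is compact. So the image of $\mathbb{A}_F$ in $H(\E)$ is finite.

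    It remains to see that this image has finite index. Take $v\in S$ and fix $u\in L_v$ with $\Tr_{L_v/F_v}(u)=1$. If $c_v+E_v$ is Galois-stable, then
    $$\Tr_{L_v/F_v}(uc_v)-c_v=\sum_{\sigma\in\Gal(L_v/F_v)}\sigma(u)\,(\sigma(c_v)-c_v)$$
    lies in the compact group $\sum_\sigma\sigma(u)E_v$, which meets only finitely many cosets of $E_v$. Hence there are finitely many Galois-stable cosets of $E_v$ up to translation by $F_v$.
\end{proof}

\begin{theorem}\label{th:translates}
    Let $\E$ be a split adelic group with $\gamma(\E)=1$, and let $c+\E$ be a translate of $\E$. Then $(c+\E)(\Fb)$ is infinite if and only if $\E(\Fb)$ is infinite.
\end{theorem}
\begin{proof}
    The set $(c+\E)(\Fb)$ is either empty or a coset of $\E(\Fb)$. So we only need to show that it is nonempty when $\E(\Fb)$ is infinite.

    Take $\phi$, $g$ and $\J$ as in the proof of Theorem \ref{th:main}. The polynomial $\phi_t$ is additive, has coefficients in $F$, and preserves every $J_w$. It therefore acts on $H(\J)$, which becomes an $\F_p[t]$-module. By Lemma \ref{lem:class}, this module is killed by some nonzero $a\in\F_p[t]$. Applying this to the class of the translate $g(c)+\J$, we find $z\in F$ such that
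    $$z-\phi_a(g(c_w))\in J_w\qquad\text{for all }w.$$
    Let $x\in\Fb$ be a solution of $\phi_a(g(x))=z$. For any $F$-embedding $\sigma:\Fb\to\C_w$, we have $\phi_a(g(\sigma(x)-c_w))\in J_w$. By the first part of Lemma \ref{lem:kronecker}, this implies
    $$\sigma(x)-c_w\in g^{-1}(J_w)=E_w.$$
    Hence $x\in(c+\E)(\Fb)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}\label{sec:examples}
In each example, $E_w=B_w(1)$ at every place that is not mentioned.

\subsection{Balls with infinitely many points}
\paragraph{The rational function field.} Let $F=K$, and let $S$ consist of $s\geq1$ monic primes $P_1,\ldots,P_s$ of $A$ of the same degree. Put $Q=q^{\deg P_1}$, and take
$$E_{P_i}=\OO_{P_i},\qquad E_\infty=B_\infty\big(Q^{s/(Q-1)}\big).$$
Then $\gamma(\E)=1$. Consider the following generalization of \eqref{eq:carlitz}:
$$\Phi(X)=\frac{X^Q-X}{P_1\cdots P_s}.$$
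We have $\Phi^{-1}(E_w)=E_w$ for all $w$, by Hensel's lemma at the places of $S$ and by \eqref{eq:disc} elsewhere. By Lemmas \ref{lem:julia} and \ref{lem:kronecker}, $\E(\Fb)$ is the torsion of the Drinfeld module $\phi_t=\Phi$. By Theorem \ref{th:translates}, every translate of $\E$ has infinitely many points.

\paragraph{A curve of genus one.} Let $F=\F_2(\theta,\eta)$ with $\eta^2+\eta=\theta^3$. Let $v$ be the pole of $\theta$, and let $P$ be the place $\theta=\eta=0$. Take $S=\{v\}$, $E_v=\OO_v$ and $E_P=B_P(2)$, so that $\gamma(\E)=1$. Put
$$\Phi=\frac{\eta+1}{\theta}\,(\tau+1)\,\frac{\eta}{\theta}\,(\tau+1)=\theta+(\theta+\eta)\tau+\eta\tau^2.$$
Both $\theta/\eta$ and $\theta/(\eta+1)$ are uniformizers at $v$, so Hensel's lemma gives $\Phi^{-1}(\OO_v)=\OO_v$. We have $|\theta|_P=|\theta+\eta|_P=1/2$ and $|\eta|_P=1/8$. At all the remaining places, $\theta$ is integral and $\eta$ is a unit. Thus \eqref{eq:disc} gives $\Phi^{-1}(E_w)=E_w$ for $w\neq v$. In this case $\E(\Fb)$ is the torsion of a Drinfeld module of rank $2$.

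\subsection{A ball containing only constants}
Let $F=\F_2(\theta,\eta)$ with $\eta^4+\eta=\theta^3$, and let $v$ be the place $\theta=\eta=0$. Then
$$F_v=\F_2((\theta)),\qquad\eta=\theta^3+\theta^{12}+\theta^{48}+\cdots.$$
The extension $F/\F_2(\eta)$ has degree $3$ and is totally ramified at five geometric points, so $F$ has genus $3$. The functions $\theta$ and $\eta$ have a single pole $\infty$, of order $4$ and $3$ respectively. As $F/\F_2(\theta)$ is unramified away from $\infty$, the divisor of $d\theta$ is $4\infty$. Hence
$$\omega_0=d\theta,\qquad\omega_1=\theta\,d\theta,\qquad\omega_2=\eta\,d\theta$$
form a basis of the regular differentials. From the expansion of $\eta$, we read off two facts.
\begin{enumerate}
    \item[(a)] For $i\geq0$ and $0\leq k\leq2$, the residue $\Res_v(\theta^{-2^i}\omega_k)$ is $1$ if $i=k$, and $0$ otherwise.
    \item[(b)] The only nonzero regular differential that is exact is $d\theta$. Indeed, the expansion of an exact differential contains no term $\theta^id\theta$ with $i$ odd.
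\end{enumerate}

\begin{theorem}\label{th:finite}
    Let $S=\{v\}$ and $E_v=\theta^{-1}\OO_v$. Then $\gamma(\E)=1$ and $\E(\Fb)=\F_2$.
\end{theorem}
\begin{proof}
    We have $\gamma(E_v)=2\gamma(\OO_v)=1$. We use the notation of Section \ref{sec:local} with $E=E_v$ and $\pi=\theta$. Here $\kappa=d=1$, we can take $i_0=0$, and
    $$\alpha_i(E)=1-i,\qquad\lambda_i(E)=i.$$

    Clearly $\F_2\subset\E(\Fb)$. Suppose that $V\subset\E(\Fb)$ is a finite Galois-stable subgroup strictly containing $\F_2$. Write $f_V=\sum_{i=0}^na_i\tau^i$. The coefficients $a_i$ are regular away from $v$. Put $\ell=\ell(V)$ and $m=n-\ell$.

    If $V$ were contained in $\OO_v$, its elements would be integral everywhere. They would then be constants lying in $\F_2((\theta))$, which is excluded. So $\alpha_0(V)=1$. Since $1\in V$, we also have $\alpha_1(V)=0$. Thus $\ell\geq2$.

    We first show that $m\geq3$. Let $x_0,\ldots,x_{n-1}$ be a reduced basis of $V$, let $V_i$ be the span of $x_0,\ldots,x_{i-1}$, and put $b_i=f_{V_i}(x_i)$. By \eqref{eq:orthogonal}, we have $\log|b_i|=\lambda_i(V)+\alpha_i(V)$. This integer equals $1$ for $i<\ell$, and is at most $0$ for $i\geq\ell$. Since $f_{V_{i+1}}=(\tau+b_i)\circ f_{V_i}$, we obtain
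    $$a_{n-1}=\sum_{i=0}^{n-1}b_i^{2^{n-1-i}}\equiv\sum_{i=m}^{n-1}\theta^{-2^i}\pmod{\OO_v}.$$
    If $m\leq2$, then (a) gives $\Res_v(a_{n-1}\omega_m)=1$. This contradicts the residue theorem, because $a_{n-1}\omega_m$ has no other pole. Hence $m\geq3$.

    Next, we estimate the defect. The numbers $\alpha_i(V)$ are strictly decreasing integers, so $\alpha_i(E)-\alpha_i(V)\geq1$ for $\ell\leq i<n$. By \eqref{eq:recursion} and induction,
    $$h_{i+1}-h_i\geq2^{i-\ell}\qquad\text{for }\ell\leq i<n.$$
    Let $j$ be the index of Proposition \ref{prop:derivative}. As $\ell\geq2$, the first part of that proposition gives $j\geq\ell-1$. Consider the $n-j$ differences $h_{i+1}-h_i$ with $j\leq i<n$. The last one is at least $2^{m-1}\geq4$. The others are at least $1$, except possibly the one with $i=\ell-1$, which is $0$. Therefore
    $$h_n-h_j\geq n-j+2.$$
    The second part of Proposition \ref{prop:derivative} now gives
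    $$\log|Da_j|\leq(n-j)-(h_n-h_j)+1\leq-1.$$
    Thus $da_j$ is a nonzero exact differential that is regular everywhere and vanishes at $v$. This contradicts (b).
\end{proof}

\end{document}
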